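\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title[Transcendental Poincar\'e series]{Veronese subrings and Segre products with transcendental Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

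\begin{abstract}
We determine, over an arbitrary field, which Veronese subrings and Segre products of polynomial rings are absolutely Koszul. Each of the remaining ones has a module of finite length whose Poincar\'e series is transcendental, so it is not even good in the sense of Roos. Such modules still exist when the polynomial rings are replaced by Cohen--Macaulay Koszul algebras of the same dimensions. The proofs use no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R$ a standard graded $k$-algebra with graded maximal ideal $\mm$. All $R$-modules are graded and finitely generated. If $R$ is Koszul, then the Poincar\'e series
\[
P^R_M(t)=\sum_{i\ge0}\dim_k\Tor^R_i(k,M)\,t^i
\]
is rational for $M=k$. Rationality for the residue field does not control the other modules, as examples of Jacobsson \cite{Ja} and Roos \cite{Ro} show.

Three stronger conditions have been studied. The algebra $R$ has the \emph{Backelin--Roos property} if it is the target of a surjective Golod map from a complete intersection. It is \emph{absolutely Koszul} \cite{IR} if every module has finite linearity defect, that is, if the linear part of its minimal free resolution has bounded homology. It is \emph{good} \cite{Ro} if the Poincar\'e series of all modules are rational with a common denominator. For Koszul algebras, Herzog and Iyengar \cite{HI} proved that each of these conditions implies the next.

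Conca, De Negri and Rossi \cite[Question 14]{CDR} asked how absolutely Koszul algebras behave under Veronese subrings and Segre products. The basic cases are
\[
V_{n,c}=k[x_1,\dots,x_n]^{(c)}\quad(c\ge2),\qquad S_{m,n}=k[x_1,\dots,x_m]*k[y_1,\dots,y_n]\quad (m\le n).
\]
We call the following rings \emph{small}, and all other $V_{n,c}$ and $S_{m,n}$ \emph{large}:
\begin{itemize}
\item $V_{n,c}$ with $n\le3$, or $n=4$ and $c\le4$, or $n\le6$ and $c=2$;
\item $S_{m,n}$ with $m\le2$, or $m=3$ and $n\le5$, or $m=n=4$.
\end{itemize}
In characteristic $0$, Conca, Iyengar, Nguyen and R\"omer \cite[Corollary 5.4, Proposition 5.9]{CINR} proved that the small rings are absolutely Koszul. Also in characteristic $0$, Nguyen \cite{Ng} showed by a computer search that the large Segre products, and the large Veronese rings with $c\le5$, are not. He left two questions open: whether $V_{4,c}$ fails to be absolutely Koszul for all $c\ge6$, and whether Veronese subrings and Segre products of polynomial rings are good. We answer both, in every characteristic.

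\begin{thm}\label{main}
Let $k$ be any field and let $R$ be $V_{n,c}$ or $S_{m,n}$. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $R\otimes_k\bar k$ has the Backelin--Roos property;
\item $R$ is absolutely Koszul;
\item $R$ is good;
\item every $R$-module has a rational Poincar\'e series;
\item $R$ is small.
\end{enumerate}
\end{thm}

The implication (4)$\Rightarrow$(5) is a special case of the next result.

\begin{thm}\label{mainCM}
Let $k$ be any field, and let $R$ and $R'$ be Cohen--Macaulay Koszul $k$-algebras of dimensions $n$ and $m$.
\begin{enumerate}[\quad\rm(1)]
\item If $V_{n,c}$ is large, then $R^{(c)}$ has a module whose Poincar\'e series is transcendental over $\mathbb Q(t)$.
\item If $S_{m,n}$ is large, then so does $R'*R$.
\end{enumerate}
The module can be chosen to be annihilated by the square of the maximal ideal.
\end{thm}

For instance, if $R$ is Cohen--Macaulay and Koszul of dimension at least $4$, then $R^{(c)}$ is not good for any $c\ge5$.

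Here is the method. A quadric in the defining ideal gives a cycle in the Koszul complex, and we twist the differential by that cycle. The quadrics for which the twisted complex has cohomology in degree $0$ or $1$ form the \emph{resonance variety}. This notion is borrowed from topology \cite{Su}, and it is related to the jump loci of \cite{BMP}. We show that a determinantal Koszul algebra has a transcendental Poincar\'e series as soon as its resonance variety has codimension at least two. The last step of that proof encodes a Diophantine equation in a Hilbert series, in the spirit of Anick \cite{An}; in positive characteristic we adapt an example of Lech \cite{Le}. For all large rings except $S_{3,6}$, the bound on the codimension is obtained by restriction to divisors, starting from canonical curves.

Section \ref{back} contains background and Section \ref{crit} the criterion. Section \ref{geom} provides the geometric tools. They are applied to Segre products in Section \ref{segre} and to Veronese rings in Section \ref{vero}, where the main theorems are proved.

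\section{Background}\label{back}

\subsection{Known results} We use the following facts.
\begin{enumerate}[\quad\rm(F1)]
\item Let $Q\to R$ be a surjection with kernel in $Q_{\ge2}$, where $Q$ is a complete intersection of quadrics. If $\Tor^Q_i(R,k)_j=0$ for all $j>i+1$, then $R$ is Koszul and has the Backelin--Roos property \cite[Remark 3.1]{CINR}.
\item If the quotient of $R$ by a regular sequence of linear forms is Koszul and has the Backelin--Roos property, then the same holds for $R$ \cite[Lemma 3.7]{CINR}.
\item If $R$ is Koszul and $R\otimes_k\bar k$ has the Backelin--Roos property, then $R$ is absolutely Koszul \cite[Proposition 3.4]{CINR}. Absolutely Koszul algebras are good \cite[Proposition 1.8]{HI}.
\item Veronese subrings and Segre products of Koszul algebras are Koszul \cite{BF}.
\item A power series with bounded integer coefficients is rational or transcendental \cite{Fa}.
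\end{enumerate}

A module over $R\otimes_k\bar k$ is defined over some finite extension $k'$ of $k$. Viewing that model as an $R$-module multiplies its Poincar\'e series by $[k':k]$. So for both theorems we may, and from now on do, assume that \emph{$k$ is algebraically closed}.

\subsection{Linear complexes} We write $HS$ for Hilbert series.

\begin{lem}\label{linear}
Let $R$ be Koszul and let $F$ be a complex with $F_i=R(-i)^{b_i}$. Assume that $H_i(F)_i=H_i(F)_{i+1}=0$ for all $i>N$, and that $\sum b_it^i$ is transcendental. Then $M=\Coker(F_{N+1}\to F_N)\otimes_RR/\mm^2$ has a transcendental Poincar\'e series.
\end{lem}

\begin{proof}
The lowest linear strand of the minimal resolution of $M$ has terms $R\otimes B_i$, where $B_0=M_N$, $B_1=\Ker(R_1\otimes B_0\to M_{N+1})$ and $B_{i+1}=\Ker(R_1\otimes B_i\to R_2\otimes B_{i-1})$. By hypothesis the generators of $F_{N+i}$ obey the same recursion. So this strand has generating function $f(t)=\sum_{i\ge0}b_{N+i}t^i$.

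Since $R$ is Koszul and $M$ lives in degrees $N$ and $N+1$, there is at most one further strand. Let $g(t)$ be its generating function. Then $f(-t)+tg(-t)=t^{-N}HS_M(t)/HS_R(t)$ is rational. Hence $P^R_M=f+g$ differs from $(1+t^{-1})f$ by a rational function.
\end{proof}

\subsection{Resonance} Let $\Lambda=\bigwedge R_1$, and write $e_l\in\Lambda^1$ for the element given by $l\in R_1$. Let $K=K^R=R\otimes\Lambda$ be the Koszul complex, with $\partial e_l=l$. We grade it by
\[
K^j=R_j\otimes\Lambda,
\]
so that $\partial$ has degree $+1$. Let $Z$ be the space of cycles in $R_1\otimes\Lambda^1$, and let $\Qc_R=\Ker(\Sym^2R_1\to R_2)$ be the space of quadrics of $R$. The rule $le_{l'}\mapsto ll'$ gives a surjection $Z\to\Qc_R$ whose kernel is spanned by the elements $\partial(e_le_{l'})$.

A \emph{system} is a finite dimensional vector space $W$ together with $\Theta\in Z\otimes\End W$ such that $\Theta^2=0$ in $K\otimes\End W$. Then $D=\partial+\Theta$ is a differential on $K\otimes W$, and we denote its cohomology by $H^j(W)$. We call $W$ \emph{resonant} if $H^0(W)\ne0$ or $H^1(W)\ne0$. This is a closed condition in families. It is not affected by multiplying $\Theta$ by a nonzero scalar, as one sees by rescaling the $e_l$.

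Elements of $Z$ anticommute, so two systems have a tensor product, with operator $\Theta\otimes1+1\otimes\Theta'$. Each $z\in Z$ defines a one-dimensional system $k_z$. Conjugation by $1+e_le_{l'}$ changes $\partial$ into $\partial+\partial(e_le_{l'})$. Hence the cohomology of $W\otimes k_z$ depends only on the quadric $q$ of $z$, and we also write $k_q$ for $k_z$. The \emph{resonance variety} of $R$ is the closed cone
\[
\Rc_R=\{q\in\Qc_R: k_q\text{ is resonant}\}.
\]
It contains $0$.

Evaluating the linear entries of $\partial+z$ at $p\in R_1^*$ gives an endomorphism $\theta(p)$ of $\Lambda$. It is linear in $p$ and satisfies
\begin{equation}\label{cliff}
\theta(p)^2=q(p).
\end{equation}

\begin{lem}\label{change}
Let $\varphi\colon R\to R'$ be a map of standard graded algebras. Let $z\in Z$ have quadric $q$, let $q'\in\Qc_{R'}$ be the image of $q$, and put $C=(R'\otimes_RK^R,\partial+z)$.
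\begin{enumerate}[\quad\rm(1)]
\item If $\varphi$ is surjective and $q'\notin\Rc_{R'}$, then $H^0(C)=H^1(C)=0$.
\item If $\varphi$ is injective and $H^0(C)=H^1(C)=0$, then $q'\notin\Rc_{R'}$.
\item If $\varphi$ is reduction modulo a regular sequence of linear forms, then $q\in\Rc_R$ if and only if $q'\in\Rc_{R'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Filter $C$ by the powers of the ideal generated by the $e_l$ with $\varphi(l)=0$. The quotients are sums of copies of the twisted complex of $q'$.

(2) Choose a complement of $R_1$ in $R_1'$, and filter $K^{R'}$ by the exterior degree in that complement. The quotients are sums of copies of $C$.

(3) The map $K^R\to K^{R'}$ is a surjective quasi-isomorphism for $\partial$. Filter its kernel by internal degree, which $\partial$ preserves and $z$ raises. The filtration is finite on each $K^j$, so the kernel is also exact for $\partial+z$.
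\end{proof}

\section{A criterion for transcendental Poincar\'e series}\label{crit}

\begin{thm}\label{criterion}
Let $R$ be a Koszul algebra. Consider a matrix of linear forms whose $2$-minors vanish in $R$, and let $J\subseteq\Qc_R$ be the span of these minors. If $J\cap\Rc_R$ has codimension at least $2$ in $J$, then there is an $R$-module $M$ with $\mm^2M=0$ and $P^R_M(t)$ transcendental.
\end{thm}

We keep these hypotheses for the whole section. For a system $W$ put
\[
\Rc(W)=\{q\in J: W\otimes k_q\text{ is resonant}\}.
\]
The main step is to construct a pencil of nonresonant systems with a common trivial quotient.

\subsection{Isotropic planes} An \emph{isotropic plane} is a $2$-dimensional subspace $\Pi\subseteq Z$ that maps injectively into $J$ and satisfies $\Pi\cdot\Pi=0$ in $K$. We identify it with its image in $J$.

\begin{lem}\label{planes}
There is an integer $r$ such that, for every $N\ge r$, there are isotropic planes $\Pi_1,\dots,\Pi_N$ with the following property. Given any $r$ of them and any subspace $J'\subset J$ of codimension at least $2$, one of these $r$ planes meets $J'$ only in $0$. In particular, any $r$ of them span $J$.
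\end{lem}

\begin{proof}
View the matrix as a bilinear map $\Ac\times\Bc\to R_1$, $(a,b)\mapsto ab$. Define a bilinear map $z\colon\Ac\times(\Ac\otimes\bigwedge^2\Bc)\to Z$ by
\[
z(a',a\otimes b\wedge b')=(a'b)e_{ab'}-(a'b')e_{ab}.
\]
The quadric of this cycle is a minor, and it is alternating in $a,a'$. If $(b_i)$ is a basis of $\Bc$, then $z(a',\zeta)=\sum(a'b_i)\xi_i$, with $\xi_i\in\Lambda^1$ depending only on $\zeta$. Since the minors vanish, $z(a',\zeta)z(a'',\zeta)=0$.

A nonzero functional $\phi$ on $J$ gives a linear map $\hat\phi\colon\zeta\mapsto\phi(z(-,\zeta))\in\Ac^*$. It has rank at least $2$, because a nonzero alternating form does. Let $\phi,\psi$ be independent functionals, and suppose that $\hat\phi(\zeta)$ and $\hat\psi(\zeta)$ are dependent for every $\zeta$. Write $\hat\psi(\zeta)=c(\zeta)\hat\phi(\zeta)$ where $\hat\phi(\zeta)\neq0$. If $\hat\phi(\zeta)$ and $\hat\phi(\zeta')$ are independent, then $c(\zeta)=c(\zeta+\zeta')=c(\zeta')$. So $c$ is constant and $\psi=c\phi$, a contradiction.

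Thus, for a fixed $J'$ of codimension $2$ and a general triple $(\zeta,a',a'')$, the cycles $z(a',\zeta)$ and $z(a'',\zeta)$ span an isotropic plane complementary to $J'$. Let $r$ exceed the dimension of the Grassmannian of all such $J'$. By a dimension count, $N$ general triples have the stated property. Finally, planes lying in a hyperplane would all meet a hyperplane of that hyperplane nontrivially.
\end{proof}

Let $\Pi$ be an isotropic plane and $g,\tau\in\Pi$. Since $g\tau=0$, multiplication by $\tau$ induces a map $H^1(W)\to H^2(W\otimes k_g)$.

\begin{lem}\label{cup}
Assume that $W\otimes k_g$ is nonresonant for all $g\ne0$ in a neighbourhood of $0$ in $\Pi$. Then $H^0(W)=0$. Moreover, if $0\ne\eta\in H^1(W)$, then $\tau\eta\ne0$ in $H^2(W\otimes k_g)$ for general $(g,\tau)\in\Pi^2$.
\end{lem}

\begin{proof}
Let $z_1,z_2$ be a basis of $\Pi$, with coordinates $t_1,t_2$, and let $\Oc$ be the local ring of $\Pi$ at $0$. Give $C=K\otimes W\otimes\Oc$ the differential $D'=D+t_1z_1+t_2z_2$. On the punctured spectrum, the complex $0\to C^0\to C^1\to C^2$ is exact with locally free cokernel. Since $\Oc$ has depth $2$, the acyclicity lemma gives $H^0(C)=H^1(C)=0$.

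Let $\eta\in K^j\otimes W$ be a $D$-cocycle, where $j\le1$. Then $z_1\eta$ and $z_2\eta$ are $D'$-cocycles. Suppose that $z_i\eta=D'u_i$ for $i=1,2$. Then $\eta-t_1u_1-t_2u_2$ is a $D'$-cocycle, hence a $D'$-coboundary. Setting $t_1=t_2=0$, we find that $\eta$ is a $D$-coboundary.

For $j=0$ the supposition always holds, so $H^0(W)=0$. It follows that $C^0\to C^1$ is split injective. Therefore $\Coker(C^1\to C^2)$ has projective dimension at most $1$. Being locally free on the punctured spectrum, it is torsion-free. Now let $j=1$, and let $\eta$ represent a nonzero class. Then $z_1\eta$ or $z_2\eta$ is nonzero in this cokernel, hence also in its general fibre.
\end{proof}

\subsection{A nonresonant pencil} For a tuple $(g_i,\tau_i)_{i=1}^m\in\Pi^{2m}$, let $E$ be the system with basis $w_0,\dots,w_m$ and
\[
\Theta w_0=\sum_{i=1}^m\tau_iw_i,\qquad\Theta w_i=g_iw_i\quad(i\ge1).
\]
There is an exact sequence $0\to\bigoplus k_{g_i}\to E\to k_0\to0$. For a closed set $Y\subseteq J$ put
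\[
Y^\Pi=\{y\in Y: y\text{ is not isolated in }Y\cap(y+\Pi)\}.
\]
This set is closed by semicontinuity of fibre dimension. The operation $Y\mapsto Y^\Pi$ preserves inclusions and commutes with translations and finite unions.

\begin{lem}\label{step}
If $m\ge\dim(K^1\otimes W)+\dim J+2$, then for all tuples outside a subset of codimension at least $2$ in $\Pi^{2m}$,
\[
\Rc(W\otimes E)\subseteq\Rc(W)^\Pi\cup\bigcup_{i=1}^m(\Rc(W)-g_i).
\]
\end{lem}

\begin{proof}
Fix $y\in J\setminus\Rc(W)^\Pi$. Lemma \ref{cup} applies to $W'=W\otimes k_y$, so $H^0(W')=0$. Let $U_i\subseteq H^1(W')$ be the common kernel of the maps $\tau_l\colon H^1(W')\to H^2(W'\otimes k_{g_l})$ for $l\le i$. By the long exact sequence, $W'\otimes E$ is nonresonant provided that $U_m=0$ and no $y+g_i$ lies in $\Rc(W)$.

If $U_{i-1}\ne0$, then Lemma \ref{cup} shows that $U_i\ne U_{i-1}$ unless $(g_i,\tau_i)$ lies in a proper closed subset of $\Pi^2$. If $U_m\neq0$, this exception occurs for at least $m-\dim H^1(W')$ indices. So the tuples with $U_m\ne0$ form a constructible set of codimension at least $\dim J+2$. Letting $y$ vary lowers the codimension by at most $\dim J$.
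\end{proof}

\begin{prop}\label{pencil}
There are a vector space $W$, a nonzero functional $\lambda$ on $W$, and a linear map $s\mapsto\Theta(s)$ from $k^2$ to $Z\otimes\End W$ such that, for every $s\ne0$, the pair $W_s=(W,\Theta(s))$ is a nonresonant system and $\lambda\Theta(s)=0$.
\end{prop}

\begin{proof}
Take planes as in Lemma \ref{planes}, with $N=r(\dim J+1)$. Let $E_l$ be the system attached to a tuple in $\Pi_l^{2m_l}$. Choose the $m_l$ successively, so large that Lemma \ref{step} applies to $E_1\otimes\dots\otimes E_{l-1}$ and $E_l$. The system $W=E_1\otimes\dots\otimes E_N$ depends linearly on a point of $\mathcal L=\prod\Pi_l^{2m_l}$. It always has the quotient $k_0$, and we let $\lambda$ be the quotient map.

Apply Lemma \ref{step} $N$ times. Outside a subset of codimension at least $2$ in $\mathcal L$, the set $\Rc(W)$ lies in a finite union of sets
\[
Y_I-\sum_{l\in I}g^{(l)},\qquad I\subseteq\{1,\dots,N\}.
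\]
Here $g^{(l)}$ is one of the parameters $g_i$ of $E_l$. The set $Y_I$ is obtained from $J\cap\Rc_R$ by applying in turn the operations $Y\mapsto Y^{\Pi_l}$ with $l\notin I$.

Any $r$ of these operations take a closed set $Y$ of codimension at least $2$ into its singular locus. Indeed, at a smooth point of $Y$, one of the $r$ planes meets the tangent space only in $0$. Hence $Y_I=\emptyset$ if $|I|<r$. If $|I|\ge r$, then $\sum_{l\in I}g^{(l)}$ is a surjective linear map $\mathcal L\to J$. Its value therefore lies in $Y_I\subseteq J\cap\Rc_R$ only in codimension at least $2$.

So the points of $\mathcal L$ at which $0\in\Rc(W)$ form a closed cone of codimension at least $2$. A general $2$-dimensional subspace of $\mathcal L$ meets this cone only in $0$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
\textsf{Step 1: graded systems.} A \emph{graded system} is a graded vector space $T=\bigoplus_{i\ge0}T_i$ with finite dimensional components, together with $\Phi\in Z\otimes\End T$ that raises degrees by one and has $\Phi^2=0$. Morphisms preserve degrees and commute with $\Phi$. The transpose of $\Phi$ also has square zero, so the graded dual $T^\vee$ gives a twisted complex $K\otimes T^\vee$. Call $T$ \emph{tame} if $H^0(T^\vee)$ and $H^1(T^\vee)$ are finite dimensional.

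Extensions of tame systems are tame. So is the cokernel $T''$ of a morphism $T'\to T$ of tame systems. Indeed, let $I$ be the image. Then $H^0(T''^\vee)\subseteq H^0(T^\vee)$ and $H^0(I^\vee)\subseteq H^0(T'^\vee)$, and the sequence $H^0(I^\vee)\to H^1(T''^\vee)\to H^1(T^\vee)$ is exact.

\emph{It suffices to find a tame $T$ with transcendental Hilbert series.} Indeed, place $R\otimes\Lambda^j\otimes T_i^*$ in homological degree $j+2i$. Then $K\otimes T^\vee$ is a linear complex of free $R$-modules whose ranks have generating function $(1+t)^{\dim R_1}HS_T(t^2)$. If $T$ is tame, Lemma \ref{linear} applies to it.

Let $A=k[s_1,s_2]$. A linear pencil of systems on a space $W'$ gives a graded system $W'^*\otimes A$, whose operator is the transpose of the pencil, with $s_1,s_2$ acting by multiplication. If the pencil is nonresonant for all $s\neq0$, this graded system is tame. For its twisted complex is the graded dual of a complex of finite free $A$-modules, and the homology of that complex in degrees $0$ and $1$ is supported at the origin.

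In particular, the pencil of Proposition \ref{pencil} gives a tame system $\Vc=W^*\otimes A$, and $\Phi$ vanishes on $\lambda\otimes A$.

\smallskip
\textsf{Step 2: admissible operators.} Call a degree-preserving linear map $\phi\colon A\to A$ \emph{admissible} if there are a tame $T$ and morphisms $\alpha,\beta\colon\Vc\to T$ such that $\alpha$ is injective and
\[
\beta(\lambda\otimes f)=\alpha(\lambda\otimes\phi f)\quad\text{for all }f\in A.
\]

The admissible maps form an algebra. Scalar multiples are clear. Let $(T,\alpha,\beta)$ and $(T',\alpha',\beta')$ belong to $\phi$ and $\psi$. For $\phi+\psi$, use the cokernel of $(\alpha,-\alpha')\colon\Vc\to T\oplus T'$, with the maps induced by $\alpha$ and $\beta+\beta'$. For $\phi\psi$, use the cokernel of $(\beta,-\alpha')$, with the maps induced by $\alpha$ and $\beta'$. In both cases $T$ embeds in the cokernel, because $\alpha'$ is injective.

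For a $2\times2$ matrix $\sigma$, put $(\sigma^*f)(s)=f(\sigma s)$. Let $T_\sigma=W^*\otimes W^*\otimes A$ be the graded system of the pencil $W_s\otimes W_{\sigma s}$. The formulas
\begin{equation}\label{ab}
\alpha(v\otimes f)=v\otimes\lambda\otimes f,\qquad\beta(v\otimes f)=\lambda\otimes v\otimes\sigma^*f
\end{equation}
define morphisms $\Vc\to T_\sigma$. Let $\mathcal U$ be the set of $\sigma$ for which this pencil is nonresonant for all $s\ne0$. It contains $0$, and it is open because $\PP^1$ is complete. By \eqref{ab}, $\sigma^*$ is admissible for $\sigma\in\mathcal U$. Every matrix has a nonzero multiple in $\mathcal U$, and every nonzero scalar matrix is a product of two scalar matrices in $\mathcal U$. Hence \emph{every $\sigma^*$ is admissible}.

Fix a nonzero scalar matrix $c\in\mathcal U$, and let $\sigma=c\diag(1+\varepsilon,1)$, where $\varepsilon^2=0$. Perform the same construction over $k[\varepsilon]$. The resulting system $T_\sigma$ is an extension of $T_c$ by $T_c$, so it is tame. We have $\sigma^*=c^*+\varepsilon c^*s_1\partial_1$, where $\partial_i=\partial/\partial s_i$. The triple $(T_\sigma/\alpha(\Vc),\varepsilon\alpha,\beta)$ thus shows that $c^*s_1\partial_1$ is admissible. Hence \emph{$s_1\partial_1$ is admissible, and likewise $s_2\partial_2$}.

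\smallskip
\textsf{Step 3: conclusion.} For $\sigma=c$, the maps \eqref{ab} induce a morphism $\pi$ from $\Vc$ to the tame system $T^0=T_c/\beta(\Vc)$, with kernel $\lambda\otimes A$. Now let $\phi$ be admissible, with triple $(T,\alpha,\beta)$. There is an exact sequence
\[
0\to\lambda\otimes\Ker\phi\to\Vc\xrightarrow{(\beta,\pi)}T\oplus T^0\to T''\to0,
\]
whose last three terms are tame. If $\Ker\phi$ has a transcendental Hilbert series, then so does one of those three terms.

In characteristic $0$, take $\phi=(s_1\partial_1)^2-s_2\partial_2$. Its kernel has the basis $s_1^is_2^{i^2}$, $i\ge0$, and so has Hilbert series $\sum_{i\ge0}t^{i^2+i}$. In characteristic $p>0$, take
\[
\phi f=f(s_1+s_2,0)-f(s_1,0)-f(s_2,0).
\]
On $A_i$ this map is zero if $i$ is a power of $p$, and has rank one otherwise. Its kernel has Hilbert series $t/(1-t)^2+\sum_{j\ge0}t^{p^j}$. Both infinite sums have arbitrarily long gaps, so they are not rational. By (F5) they are transcendental. \qed

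\section{Curve sections and divisors}\label{geom}

We write line bundles additively. For a smooth curve $C$, let $W^1_d$ denote the locus of line bundles of degree $d$ with $h^0\ge2$.

\begin{lem}\label{canonical}
Let $C\subset\PP^{g-1}$ be a smooth canonical curve of genus $g\ge5$, cut out by the $2$-minors of a matrix of linear forms. Then $K_C=L_1+L_2$, where each $L_i$ is base point free with $h^0(L_i)=2$.
\end{lem}

\begin{proof}
We first show that $C$ has gonality at least $6$. Suppose not. A map $C\to\PP^1$ of least degree is separable, so it has a reduced fibre. By Riemann--Roch, the points of that fibre are linearly dependent. Choose a minimal dependent subset. It has $d$ points, where $3\le d\le5$, and it spans a $\PP^{d-2}$.

Since $C$ is not a cone, the matrix embeds $\PP^{g-1}$ in a projective space of matrices, and $C$ is the locus of rank one. Write the dependence as $\sum_{i=1}^da_i\otimes b_i=0$. If the $a_i$ and the $b_i$ span spaces of dimensions $u$ and $v$, then $u+v\le d$. Our $\PP^{d-2}$ lies in the span of the corresponding Segre variety $\PP^{u-1}\times\PP^{v-1}$, whose codimension is $(u-1)(v-1)\le d-3$. So $\PP^{d-2}$ meets $C$ in a curve, and hence contains $C$. This contradicts $g\ge5$.

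Next we show that $\dim W^1_d\le d-4$ whenever $d\le g-2$ and $W^1_d\neq\emptyset$. The argument is Mumford's \cite[Appendix]{Mu}; we repeat it to show that the characteristic plays no role. Recall that the locus of line bundles with given $h^0$ has, at $M$, tangent space equal to the annihilator of $H^0(M)\cdot H^0(K_C-M)\subseteq H^0(K_C)$.

Let $d\le g-2$ be least such that $W^1_d$ has a component of dimension at least $d-3$. Then $d\ge6$. By minimality, a general member $M$ of that component is not in $W^1_{d-1}+C$. So it is base point free with $h^0(M)=2$. The tangent space formula and the base point free pencil trick give
\[
d-3\le g-2(g-d+1)+h^0(K_C-2M).
\]
Thus $h^1(2M)\ge g-d-1\ge1$, and $h^0(2M)\ge d$ by Riemann--Roch. The product of nonzero spaces of sections of dimensions $a$ and $b$ has dimension at least $a+b-1$. So the tangent space formula, applied to $2M$, shows that $2M$ varies in a set of dimension at most $2$. Doubling is a finite map on the Jacobian, so $d-3\le2$, a contradiction.

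Finally, $W^1_{g-1}$ is nonempty and all its components have dimension at least $g-4$ \cite{KL}. It is stable under $M\mapsto K_C-M$. Its members having a base point or $h^0\ge3$ lie in $W^1_{g-2}+C$, which has dimension at most $g-5$. So we may take for $L_1$ a general member of a component.
\end{proof}

The reduction in the next proof to an artinian ring with a linear form of square zero follows \cite{CRV} and \cite[Section 5]{CINR}. The Golod maps are those of \cite{AIS} and \cite{HS}.

\begin{prop}\label{BR}
Let $R$ be a Cohen--Macaulay domain with $\Proj R$ smooth of positive dimension, and let $C$ be a general linear section of dimension one. Assume one of the following:
\begin{enumerate}[\quad\rm(a)]
\item $R$ has $h$-polynomial $1+h_1t+h_2t^2$ with $h_1>h_2\geq0$;
\item $C$ is a canonical curve of genus at least $5$, and $R$ is defined by the $2$-minors of a matrix of linear forms.
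\end{enumerate}
Then $R$ has the Backelin--Roos property. In case {\rm(b)}, moreover, $\Rc_R\ne\Qc_R$.
\end{prop}

\begin{proof}
By Bertini, $C$ is smooth and irreducible. Its coordinate ring is $R_C=\bigoplus H^0(jL)$, where $L=\Oc_C(1)$. We write $L=L_1+L_2$ with both summands base point free. In case (b) we use Lemma \ref{canonical}. In case (a), $C$ has genus $g=h_2$ and degree $1+h_1+h_2$, and we take $L_1$ general of degree $g+1$. Then $L_2$ is general of degree $h_1\ge g+1$, so both bundles are nonspecial and base point free.

Choose general sections $a_1,a_2$ of $L_1$ and $b_1,b_2$ of $L_2$. The linear forms $a_1b_2$ and $a_1b_1-a_2b_2$ have no common zero on $C$. So the quotient $\bar R$ of $R_C$ by them is an artinian reduction of $R$. The class $x$ of $a_1b_1$ in $\bar R$ is nonzero, and $x^2=0$.

Suppose that $a_1b_1u=a_1b_2v+(a_1b_1-a_2b_2)w$ with $u,v,w\in H^0(L)$. Then $a_1$ divides $w$, and $b_2$ divides $u-w$. So $u$ lies in $a_1H^0(L_2)+b_2H^0(L_1)$. This space has dimension at most $h^0(L_1)+h^0(L_2)-1$ and contains our two parameters. Hence
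\begin{equation}\label{ann}
\dim(0:_{\bar R}x)_1\le h^0(L_1)+h^0(L_2)-3.
\end{equation}

(a) The bound \eqref{ann} equals $h_1-h_2$, so $x\bar R_1=\bar R_2$. Put $Q=\Sym(\bar R_1)/(x^2)$. The resolution of $k$ over $Q$ is the tensor product of the periodic complex on $x$ and the Koszul complex on the other variables. Tensor it with $\bar R$ and filter by Koszul degree. The quotients are sums of copies of $\cdots\xrightarrow{x}\bar R\xrightarrow{x}\bar R\to0$, which has no homology in $\bar R_{\geq2}$. So $\Tor_i^Q(\bar R,k)_j=0$ for $j>i+1$, and (F1) and (F2) apply.

(b) Now $\bar R$ is Gorenstein with Hilbert function $(1,e,e,1)$, where $e\ge3$, and $(0:x)_1=kx$ by \eqref{ann}. By duality $x\bar R_2=\bar R_3$, and counting dimensions gives $(0:x)=(x)$. So $\bar R/(x)$ is Gorenstein with Hilbert function $(1,e-1,1)$. It has a nonzero linear form $y$ with $y^2=0$, and $y$ generates its degree $2$ part.

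Lift this relation to $y^2=xw$ in $\bar R$, and put $Q=\Sym(\bar R_1)/(x^2,y^2-xw)$. In both $Q$ and $\bar R$ the annihilator of $x$ is $(x)$. Hence $\Tor^Q(\bar R,k)=\Tor^{Q/(x)}(\bar R/(x),k)$. We conclude by the computation in (a), applied to $y$.

For the last claim, twist $K^{\bar R}$ by $xe_x$ and filter by the exterior degree in the other variables. The associated graded differential is $x$ times an involution of $\Lambda$, so it is exact. Hence $x^2\notin\Rc_{\bar R}$. This quadric lifts to $\Qc_R$, and Lemma \ref{change}(3) applies.
\end{proof}

Now let $R$ be $V_{n,c}$ or $S_{m,n}$. Write $R=\bigoplus H^0(X,jL)$, where $X$ is $\PP^{n-1}$ or $\PP^{m-1}\times\PP^{n-1}$. Decompose $L=L_1+L_2$ as
\[
\Oc(c-1)+\Oc(1)\qquad\text{or}\qquad\Oc(0,1)+\Oc(1,0).
\]
Recall that $R$ is Cohen--Macaulay and is defined by the $2$-minors of the multiplication matrix $H^0(L_1)\times H^0(L_2)\to R_1$.

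Let $G$ be a divisor class with $\dim|G|\ge3$ and $L_1-G$ effective. For $Y\in|G|$ with equation $f$, the coordinate ring $R_Y$ is the quotient of $R$ by the linear forms $fH^0(L-G)$. So $R_Y$ is also defined by $2$-minors, and $\Qc_R\to\Qc_{R_Y}$ is surjective.

We regard points of $X$ as vectors in $R_1^*$. If a quadric $q$ vanishes on a subvariety but not on its linear span, then $q(p+p')\ne0$ for some points $p,p'$ of that subvariety.

\begin{lem}\label{glue}
If $\Rc_{R_Y}\ne\Qc_{R_Y}$ for every smooth $Y\in|G|$, then $\Rc_R$ has codimension at least $2$ in $\Qc_R$.
\end{lem}

\begin{proof}
Let $Y_0\in|G|$ be smooth, and let $q\in\Qc_R$ have image outside $\Rc_{R_{Y_0}}$. We claim that $q\notin\Rc_R$.

The image of $q$ is nonzero, so $q(p+p')\ne0$ for some $p,p'\in Y_0$. By \eqref{cliff}, $\theta(p+p')$ is invertible, and hence $H^0(k_q)=0$. Let $\eta\in K^1$ be a cocycle. By Lemma \ref{change}(1) and semicontinuity, the twisted complex $R_Y\otimes_RK$ is exact in degree $1$ for all $Y$ near $Y_0$. For such $Y$ there is $v_Y\in\Lambda$ such that $\eta-Dv_Y$ vanishes on $Y$. If $Y$ passes through $p$ and $p'$, then $\theta(p+p')v_Y=\eta(p+p')$, so $v_Y=v_{Y_0}$. The divisors through $p$ and $p'$ form a linear system of positive dimension, and those near $Y_0$ cover a dense subset of $X$. Hence $\eta=Dv_{Y_0}$, and the claim follows.

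So for each smooth $Y$, the variety $\Rc_R$ lies in the preimage of $\Rc_{R_Y}$. That preimage is a proper closed set, stable under translation by $N_Y=\Ker(\Qc_R\to\Qc_{R_Y})$. A component $\Delta$ of $\Rc_R$ of codimension $1$ would be a component of every such preimage, and so would be stable under every $N_Y$. But $N_Y$ contains each minor with a row indexed by an element of $fH^0(L_1-G)$. As $Y$ varies, these elements span $H^0(L_1)$. So the $N_Y$ span $\Qc_R$, and no such $\Delta$ exists.
\end{proof}

\section{Segre products}\label{segre}

One ring needs a direct computation.

\begin{prop}\label{S36}
For $R=S_{3,6}$, the variety $\Rc_R$ has codimension at least $2$.
\end{prop}

\begin{proof}
Write points of $X$ as $(x_1,x_2,x_3)\otimes y$, with $y\in U=k^6$. Then $R_1=x_1U^*\oplus x_2U^*\oplus x_3U^*$. Factor $\Lambda=\Lambda'\otimes\Lambda''$, where $\Lambda'=\bigwedge(x_1U^*)\cong\bigwedge U^*$ and $\Lambda''=\bigwedge(x_2U^*\oplus x_3U^*)$. Let $\iota_y$ denote contraction with $y$.

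Choose a basis $u_i,u_i'$ $(i=1,2,3)$ of $U$, with dual basis $y_i,y_i'$. Choose distinct nonzero scalars $c_1,c_2,c_3$, and put
\[
\omega_i=y_i\wedge y_i',\quad\omega=\sum\omega_i,\quad\omega'=\sum c_i\omega_i,\quad a=\iota_y\omega,\quad b=\iota_y\omega'.
\]
Let $q_0$ be the quadric of the cycle $x_2a+x_3b\in R_1\otimes\Lambda'$. For $\gamma\in\bigwedge^2U^*$, let $q_\gamma$ be the quadric of the cycle $x_3\iota_y\gamma$, where $\iota_y\gamma$ is placed in $x_2U^*\subset\Lambda''$. The twisted differential of $q_0+q_\gamma$ is $D'+D''$, where
\[
D'=x_1\iota_y+(x_2a+x_3b)\wedge
\]
acts on $\Lambda'$ and $D''$ acts on $\Lambda''$.

\smallskip
\textsf{Step 1: reduction.} The variety $\Rc_R$ is stable under $GL_3$. Scaling the $x_i$ by $\diag(t^{-1},t,t)$ fixes $q_0$ and multiplies $q_\gamma$ by $t^2$. So $\Gamma=\{\gamma:q_0+q_\gamma\in\Rc_R\}$ is a cone.

A component of $\Rc_R$ of codimension $1$ has a homogeneous $SL_3$-invariant equation. That equation vanishes at $q_0$, since $\diag(t^2,t^{-1},t^{-1})$ multiplies $q_0$ by $t$. So if $\Rc_R$ had codimension at most $1$, then $\Gamma$ would too. We show that $\Gamma$ has codimension at least $2$.

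Clearly $D'$ is injective on $K^0$. We claim that $\gamma\notin\Gamma$ if the following holds:
\begin{itemize}
\item[($*$)] every $D'$-cocycle $\eta\in K^1$ with $D''\eta\in D'K^1$ lies in $D'K^0$.
\end{itemize}
Indeed, take a cocycle of $D'+\varepsilon D''$ in $K^1[[\varepsilon]]$. Its constant term is such an $\eta$. We may therefore subtract a coboundary, divide by $\varepsilon$, and repeat. So $D'+\varepsilon D''$ is exact in degrees $0$ and $1$ for general $\varepsilon\in k$. After rescaling $\Lambda''$, this is the differential of $q_0+\varepsilon^2q_\gamma$. Since $\Gamma$ is a cone, the claim follows.

\smallskip
\textsf{Step 2: the cocycles of $D'$.} Let $\sum x_i\eta_i\in R_1\otimes\Lambda'$ be a cocycle. The coefficient of $x_1^2$ gives $\iota_y\eta_1=0$. By exactness of the Koszul complex of $k[U]$, we may subtract a coboundary and assume that $\eta_1=0$. The coefficients of $x_1x_2$ and $x_1x_3$ then give $\eta_2=\iota_y\mu$ and $\eta_3=\iota_y\nu$, with $\mu,\nu\in\bigwedge^{\ge1}U^*$. The remaining coefficients give, for all $y$,
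\[
a\wedge\iota_y\mu=0,\qquad b\wedge\iota_y\nu=0,\qquad a\wedge\iota_y\nu+b\wedge\iota_y\mu=0.
\]
The first equation at $y=u_i$ and $y=u_i'$ shows that $\mu$ is a polynomial in $\omega_1,\omega_2,\omega_3$. At $y=u_i+u_j$ it shows that this polynomial is symmetric. So $\mu=\sum_{j=1}^3\mu_j\omega^{(j)}$, where the $\mu_j$ are scalars and $\omega^{(j)}$ is the divided power. Likewise $\nu=\sum_{j=1}^3\nu_j\omega'^{(j)}$. The third equation becomes
\[
a\wedge b\wedge\bigl(\nu_j\omega'^{(j-1)}-\mu_j\omega^{(j-1)}\bigr)=0\qquad(j=1,2,3).
\]
For $j=1$ we get $\mu_1=\nu_1$, which accounts for the coboundary $D'(1)$. For $j=2$, the choice $y=u_1+u_2$ gives $\nu_2c_3=\mu_2$. By symmetry $\nu_2c_i=\mu_2$ for all $i$, so $\mu_2=\nu_2=0$.

Let $\Omega=\omega^{(3)}$, a volume form. We conclude that every $D'$-cocycle in $K^1$ is cohomologous to one of the form
\[
\eta=\iota_y\Omega\otimes(x_2v+x_3v'),\qquad v,v'\in\Lambda''.
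\]

\smallskip
\textsf{Step 3: condition $(*)$.} The operator $D'$ vanishes at every point of the three planes
\[
P_i=(0,c_i,-1)\otimes\langle u_i,u_i'\rangle\subset R_1^*.
\]
Let $\theta(p)$ now denote the value of $D''$ at $p$. If $D''\eta\in D'K^1$, then evaluation on $P_i$ shows that $v_i=c_iv-v'$ is killed by $\theta(p)$ for all $p\in P_i$.

We have $\theta(p)\theta(p')+\theta(p')\theta(p)=\langle p,p'\rangle$, where $\langle\,,\rangle$ is the polar form of $q_\gamma$. This form vanishes on each $P_i$. Its restriction $B_{ij}$ to $P_i\times P_j$ is $\pm(c_i-c_j)\gamma$. So $B_{12},B_{13},B_{23}$ are independent linear functions of $\gamma$, taking all values. Define a bilinear form on $P_1\times P_2$ by
\[
\delta(p_1,p_2)=\langle p_1,-\rangle\wedge\langle p_2,-\rangle\in{\textstyle\bigwedge^2}P_3^*\cong k.
\]
It vanishes identically only if $B_{13}=0$, or $B_{23}=0$, or both have rank one with the same image in $P_3^*$. It follows that $B_{12}$ and $\delta$ are linearly independent outside a set of $\gamma$ of codimension $3$. We check $(*)$ when they are independent.

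A nonzero bilinear form is a squarefree polynomial. So there are $p_1\in P_1$ and $p_2\in P_2$ with $\langle p_1,p_2\rangle=0$ and $\delta(p_1,p_2)\ne0$. The operator $\theta(p_1)\theta(p_2)=-\theta(p_2)\theta(p_1)$ kills $v_1$ and $v_2$. It therefore kills $v_3$, which is a linear combination of them. Let $p_1^*,p_2^*$ be the basis of $P_3$ dual to $p_1,p_2$. Then
\[
0=\theta(p_2^*)\theta(p_1^*)\theta(p_1)\theta(p_2)v_3=v_3.
\]
So $v_i=(c_i-c_3)v$, and $v$ is killed by $\theta(p)$ for all $p\in P_1+P_2$. As $B_{12}\ne0$, this forces $v=0$. Then $v'=0$ as well, and $(*)$ holds.
\end{proof}

\begin{prop}\label{segreall}
A small Segre product has the Backelin--Roos property. For a large Segre product $R$, the variety $\Rc_R$ has codimension at least $2$.
\end{prop}

\begin{proof}
The ring $S_{1,n}$ is a polynomial ring. For $m=2,3$, the $h$-polynomial of $S_{m,n}$ is
\[
1+(m-1)(n-1)t+\binom{m-1}2\binom{n-1}2t^2,
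\]
and Proposition \ref{BR}(a) applies in the small cases. By adjunction, a curve section of $S_{4,4}$ is canonical of genus $11$. So Proposition \ref{BR}(b) applies to $S_{4,4}$.

For large rings we argue by induction on $m+n$. The ring $S_{3,6}$ is covered by Proposition \ref{S36}. For any other large $S_{m,n}$, take $G=\Oc(0,1)$. Up to the order of the factors, $R_Y$ is $S_{m,n-1}$, which is either large or $S_{4,4}$. In both cases $\Rc_{R_Y}\ne\Qc_{R_Y}$, and Lemma \ref{glue} applies.
\end{proof}

\section{Veronese rings}\label{vero}

\begin{prop}\label{veroall}
A small Veronese ring has the Backelin--Roos property. For a large Veronese ring $R$, the variety $\Rc_R$ has codimension at least $2$.
\end{prop}

\begin{proof}
The ring $V_{1,c}$ is a polynomial ring. The rings $V_{2,c}$, $V_{3,c}$, $V_{4,2}$, $V_{4,3}$ and $V_{5,2}$ have $h$-polynomials of degree at most $2$, with $(h_1,h_2)$ respectively equal to
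\[
(c-1,0),\quad\Bigl(\tbinom{c+2}2-3,\tbinom{c-1}2\Bigr),\quad(6,1),\quad(16,10),\quad(10,5).
\]
So Proposition \ref{BR}(a) applies to them. The curve sections of $V_{4,4}$ and $V_{6,2}$ are canonical, of genus $33$ and $17$. So Proposition \ref{BR}(b) applies to these two rings.

For large rings we use Lemma \ref{glue} and induction on $n$.

\textsf{Case 1:} $n=4$ and $c\ge5$. Take $G=\Oc(4)$. A curve section of $R_Y$ is a complete intersection of type $(4,c)$ in $\PP^3$. Its canonical bundle is $\Oc(c)$ and its genus is $2c^2+1$.

\textsf{Case 2:} $(n,c)=(5,3)$. Take $G=\Oc(2)$. A curve section of $R_Y$ is a complete intersection of type $(2,3,3)$ in $\PP^4$. Its canonical bundle is $\Oc(3)$ and its genus is $28$.

In both cases $L_1-G$ is effective. The ring $R_Y$ is Cohen--Macaulay, being a Veronese subring of a hypersurface ring. So Proposition \ref{BR}(b) gives $\Rc_{R_Y}\ne\Qc_{R_Y}$.

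\textsf{Case 3:} all other large rings. Take $G=\Oc(1)$. Then $R_Y=V_{n-1,c}$ is large, or $V_{4,4}$, or $V_{6,2}$. Again $\Rc_{R_Y}\ne\Qc_{R_Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCM}]
Let $\tilde B$ be $R^{(c)}$ or $R'*R$. It is Koszul by (F4). Linear Noether normalizations of $R$ and $R'$ give a subalgebra $B=\bigoplus H^0(X,jL)$ of $\tilde B$, equal to $V_{n,c}$ or $S_{m,n}$. The subspace $J=\Qc_B$ of $\Qc_{\tilde B}$ is spanned by the $2$-minors of a matrix of linear forms. By Theorem \ref{criterion} and Propositions \ref{segreall} and \ref{veroall}, it suffices to show that $J\cap\Rc_{\tilde B}\subseteq\Rc_B$.

Cohen--Macaulay algebras are free over their Noether normalizations. So, as a $B$-module, $\tilde B$ is the direct sum of $B$ and of modules
\[
N=\bigoplus_jH^0(X,jL-G),
\]
where $G$ is a nonzero effective class. Such a module has $N_0=0$. Also $\dim|G|\ge2$, because each factor of $X$ has dimension at least $2$.

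Let $q\in J\setminus\Rc_B$. By Lemma \ref{change}(2), we need only show that every twisted cocycle $\eta\in N_1\otimes\Lambda$ is zero. Since $q\ne0$, there are $p,p'\in X$ with $q(p+p')\ne0$. Choose a nonzero $f\in H^0(G)$ vanishing at $p$ and $p'$. Then $f\eta\in B_1\otimes\Lambda$ is a cocycle, so $f\eta=Dv$ for some $v\in\Lambda$. Evaluation gives $\theta(p)v=\theta(p')v=0$. By \eqref{cliff} we get $v=0$, and so $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are (F3), and (3)$\Rightarrow$(4) is immediate. Theorem \ref{mainCM}, applied to polynomial rings, gives (4)$\Rightarrow$(5). Propositions \ref{segreall} and \ref{veroall} give (5)$\Rightarrow$(1).
\end{proof}

Our arguments leave the following two problems open.

\begin{quest}
Does Theorem \ref{mainCM} hold without the Cohen--Macaulay hypothesis?
\end{quest}

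\begin{quest}
Are conditions (2), (3) and (4) of Theorem \ref{main} equivalent for every Koszul algebra?
\end{quest}

\end{document}
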